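# Projective games on the reals, level by level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge1$. We prove that $M_n^\sharp(\mathbb R)$ exists if and only if all games on $\mathbb R$ with payoff in $\Game^n({<}\omega^2\text{-}\mathbf\Pi^1_1)$ are determined. From this hypothesis alone we obtain the Aguilera–Müller description of $\Sigma_1^{M_n(\mathbb R)}$, and a description of all sets of reals in $M_n(\mathbb R)$. Aguilera and Müller conjectured that $\mathbf\Pi^1_{n+1}$ determinacy for games on $\mathbb R$ already yields $M_n^\sharp(\mathbb R)$. We refute this for every $n\geq 1$, relative to the consistency of the existence of $M_n^\sharp(\mathbb R)$. We prove a corresponding separation for games of length $\omega^2$.

## 1. Introduction

We work in ZFC. Write $\mathbb R=\omega^\omega$; payoff sets are classified in the usual Polish topology. For $A\subseteq\mathbb R^\omega$ and $a\subseteq\mathbb R$, let $G_a(A)$ be the game of length $\omega$ with moves in $a$ and payoff $A$. Let $G^{\rm long}(A)$ be the game of length $\omega^2$ on $\omega$ with payoff $A$. The statements $\mathrm{Det}_{\mathbb R}(\Gamma)$ and $\mathrm{Det}_{\omega^2}(\Gamma)$ say that $G_{\mathbb R}(A)$, respectively $G^{\rm long}(A)$, is determined for all $A\in\Gamma$.

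Let $\Game$ and $\Game^{\mathbb R}$ be the integer and real game quantifiers. Put
$$\Lambda_{n,j}=\Game^n(\omega\cdot j\text{-}\Pi^1_1),\qquad \Lambda_n=\bigcup_{1\le j<\omega}\Lambda_{n,j}=\Game^n({<}\omega^2\text{-}\Pi^1_1).$$
Boldface allows real parameters. Since real quantifiers are special cases of $\Game$, we have $\mathbf\Pi^1_{n+1}\cup\mathbf\Sigma^1_{n+1}\subseteq\mathbf\Lambda_{n,1}$.

### Previous results

For integer games, the following are equivalent: $\mathbf\Pi^1_{n+1}$ determinacy, $\mathbf\Lambda_n$ determinacy, and the existence of $M_n^\sharp(x)$ for all reals $x$. This is due to Martin and Harrington for $n=0$, and to Neeman and Woodin in general [N1, N2, MSW]. The implication from the first statement to the second is the *determinacy transfer theorem*.

For games on reals, Aguilera and Müller generalized a theorem of Martin and Steel as follows.

**Theorem 1.1** ([AM, Theorem 3.1]). *Suppose $M_n^\sharp(\mathbb R)$ exists and $\mathrm{Det}_{\mathbb R}(\mathbf\Pi^1_{n+1})$ holds. Then $\Sigma_1^{M_n(\mathbb R)}$ equals $\Game^{\mathbb R}\Pi^1_{n+1}$ for even $n$, and $\Game^{\mathbb R}\Sigma^1_{n+1}$ for odd $n$.*

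Their main theorem draws this conclusion from the existence of $M_m^\sharp(\mathbb R)$ for all $m$. Their local implications lose a level in each direction. They obtain $\mathrm{Det}_{\mathbb R}(\mathbf\Pi^1_{n+1})$ from $M_{n+1}^\sharp(\mathbb R)$, and for odd $n$ they obtain $M_n^\sharp(\mathbb R)$ from $\mathrm{Det}_{\mathbb R}(\mathbf\Pi^1_{n+2})$. They conjectured that
$$\mathrm{Det}_{\mathbb R}(\mathbf\Pi^1_{n+1})\iff M_n^\sharp(\mathbb R)\text{ exists}$$
[AM, Conjecture 1.4]. For $n=0$ this holds by work of Martin and Trang.

More recently, Aguilera and Gappo announced an equivalence for long games, completing work of Neeman, Trang–Woodin and Aguilera–Müller; see [AG] and [GM, §1]. It says that $M_\alpha^\sharp(x)$ exists for all reals $x$ coding the countable ordinal $\alpha$ if and only if all ${<}\omega^2\text{-}\mathbf\Pi^1_1$ games of length $\omega\cdot(1+\alpha)$ are determined.

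### New results

Fix $n\ge1$ for the rest of the paper.

**Theorem A.** *Suppose $M_n^\sharp(\mathbb R)$ exists.*

1. *$\Sigma_1^{M_n(\mathbb R)}$ equals $\Game^{\mathbb R}\Pi^1_{n+1}$ if $n$ is even, and $\Game^{\mathbb R}\Sigma^1_{n+1}$ if $n$ is odd.*
2. *A set of reals is in $\Game^{\mathbb R}\Lambda_n$ if and only if it is definable over $M_n(\mathbb R)$ from finitely many of its canonical indiscernibles. Moreover,*
$$\mathcal P(\mathbb R)\cap M_n(\mathbb R)=\Game^{\mathbb R}\mathbf\Lambda_n .$$

**Theorem B.** *$M_n^\sharp(\mathbb R)$ exists if and only if $\mathrm{Det}_{\mathbb R}(\mathbf\Lambda_n)$ holds.*

This proves one direction of the conjecture. The other direction fails, and no fixed level $\mathbf\Lambda_{n,j}$ can replace $\mathbf\Lambda_n$.

**Theorem C.** *Suppose $M_n^\sharp(\mathbb R)$ exists, and let $1\le j<\omega$. Some set forcing over $M_n(\mathbb R)$ adds no reals and forces*
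$$\mathrm{ZFC}+\mathrm{CH}+\mathrm{Det}_{\mathbb R}(\mathbf\Lambda_{n,j})+\text{“}M_n^\sharp(\mathbb R)\text{ does not exist”}.$$
*Moreover, this theory has a transitive set model.*

Thus the conjecture fails even as an equiconsistency, and the transfer theorem fails for games on reals.

**Theorem D.**

1. *$\mathrm{Det}_{\omega^2}(\mathbf\Lambda_n)$ holds if and only if $M_n^\sharp(\mathbb R)$ exists and $M_n(\mathbb R)\models\mathrm{AD}$.*
2. *If these conditions hold, the model of Theorem C can be chosen to satisfy $\mathrm{Det}_{\omega^2}(\mathbf\Lambda_{n,j})$. In it, all $\omega\cdot j\text{-}\mathbf\Pi^1_1$ games of length $\omega^2+\omega\cdot n$ are determined, but some ${<}\omega^2\text{-}\mathbf\Pi^1_1$ game of that length is not.*

Part (1) is close to the case $\alpha=\omega+n$ of the Aguilera–Gappo theorem. I know their work only from its announcement, so the positive equivalences here may overlap with their proof. Part (2) shows that their determinacy hypothesis cannot be weakened to analytic determinacy at these lengths.

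The idea is as follows. Each game in $\Lambda_n$ is determined provided that club many countable hulls of one *proper initial segment* of $M_n(\mathbb R)$ collapse correctly. Inside $M_n(\mathbb R)$ the correct hulls form a stationary set. Shooting a club through this set gives determinacy without adding the sharp.

## 2. Background

We use the conventions of [AM], including Mitchell–Steel indexing. Let $\mathcal I$ be the club of countable Turing ideals $a\subseteq\mathbb R$.

For $a$ a real or a member of $\mathcal I$, $M_n^\sharp(a)$ is the sound, $\omega_1$-iterable $a$-premouse that is not $n$-small but whose proper initial segments are $n$-small. For $a=\mathbb R$, iterability means that the collapses of all countable elementary substructures are $\omega_1$-iterable. Iterating the top extender out of the universe gives $M_n(a)$. The successive critical points are $c_1<c_2<\cdots$; they depend on $a$. Definability is in the language of premice.

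Let $\mathsf H_n$ say that $M_n^\sharp(x)$ exists for every real $x$. Besides Theorem 1.1, we use the following known facts. Statements about mice over countable objects assume $\mathsf H_n$.

**(F1) Existence and absoluteness** ([MSW, S1]; see also [AM], [AM2, §2]). $\mathsf H_n$ follows from $\mathbf\Pi^1_{n+1}$ determinacy for integer games, and also from the existence of $M_n^\sharp(\mathbb R)$. Under $\mathsf H_n$, $M_n^\sharp(a)$ exists and is unique for every $a\in\mathcal I$. Its iteration strategy is guided by $Q$-structures and is definable over $\mathrm{HC}$. Consequently $\mathsf H_n$ and the function $a\mapsto M_n^\sharp(a)$ are absolute between transitive models of $\mathrm{ZF}+\mathrm{DC}$ with the same reals.

**(F2) Indiscernibles** (see [S1, S2, S3]). The $c_i$ are indiscernible in $M_n(a)$ over parameters from $M_n(a)|c_1$, and $M_n(a)|c_i\prec M_n(a)$. For $a\in\mathcal I\cup\{\mathbb R\}$, every element of $M_n^\sharp(a)$ is definable there from a member of $a$. Every element of $M_n(a)$ is definable there from a member of $a$ and finitely many indiscernibles. Put
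$$T(a)=\{(\varphi,r): r\in a,\ M_n(a)\models\varphi[r,c_1,\dots,c_k]\},$$
where $\varphi$ has $k+1$ free variables and $k$ varies. Each of $T(a)$ and $M_n^\sharp(a)$ is obtained from the other by a fixed construction, absolute to transitive models of $\mathrm{ZF}^-$.

**(F3) Collapsing the base** (see [S2], [SS, §1]). Let $a\in\mathcal I$, let $g:\omega\to a$ be generic over $M_n(a)$, and let $x_g$ be the real coding $g$. Then $M_n(a)[g]$ reorganizes as $M_n(x_g)$, with the same Woodin cardinals and the same $c_i$. The reorganization is definable, and $M_n(a)$ is definable over $M_n(x_g)$, by formulas independent of $a$ and $g$.

**(F4) Definability** (Martin [Ma] for $m=0$; Neeman [N1, N2]). For $m\le n$, a set $A\subseteq\mathbb R$ is in $\Game\Lambda_m$ if and only if there are $\varphi,k$ such that for all $x$,
$$x\in A\iff M_m(x)\models\varphi[x,c_1,\dots,c_k].$$

**(F5) Capturing** (see [N1, N2]). For $C\subseteq\mathbb R^2$ in $\Lambda_n$ there are $\psi,k$ with the following property. Let $M=M_n(x)$, with least Woodin cardinal $\delta$. Every normal, nondropping iteration tree of length $\omega$ on $M$ based on $M|\delta$ has a cofinal wellfounded branch $b$ such that
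$$(x,y)\in C\iff M_b[h]\models\psi[x,y,j_b(c_1),\dots,j_b(c_k)]$$
whenever $h$ is $\mathrm{Col}(\omega,j_b(\delta))$-generic over $M_b$ and $y\in \mathbb R\cap M_b[h]$.

In (F5), $b$ is the branch given by the iteration strategy. The model $M_b[h]$ reorganizes as some $M_{n-1}(z)$. Its background construction over $(x,y)$ computes the theory of indiscernibles of $M_{n-1}(x,y)$, so (F4) applies with $m=n-1$.

Finally, for $k\geq1$ define the set-sized structure
$$\mathcal Q_k(a)=(M_n(a)|c_{k+1},c_1,\dots,c_k).$$
It satisfies ZF and belongs to $M_n(a)$. It is countable if $a\in\mathcal I$.

## 3. A uniform form of Neeman's theorem

We need winning strategies that lie in a set-generic extension of $M_n(x)$ and are correct for *every* generic. Neeman's construction ([N2], [N3, Chapter 1]), which builds on [MS], provides them. The argument of this section is his. I give it in full because the uniformity is essential later.

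**Proposition 3.1.** *Assume $\mathsf H_n$, and let $C\subseteq\mathbb R^2$ be in $\Lambda_n$. There is $k$ such that each $M=M_n(x)$ defines, uniformly from $x,c_1,\dots,c_k$, a player $P$ and a code for a continuous map $\varrho\mapsto\sigma_\varrho$ with the following property.*

*Let $\delta$ be the least Woodin cardinal of $M$, and let $\mathbb C=\mathrm{Col}(\omega,\delta)$. For every surjection $\varrho:\omega\to\mathcal P(\mathbb C)^M$ in $V$, the strategy $\sigma_\varrho$ wins the integer game $C_x$ for $P$ in $V$.*

Continuity means that each move depends on only finitely many values of $\varrho$.

*Proof.* Take $\psi,k$ from (F5), and work in $M$. Let $A_{\rm I}$ be the set of pairs $(\dot y,p)$ such that $\dot y$ is a nice $\mathbb C$-name for a real and $p\Vdash\psi(x,\dot y,c_1,\dots,c_k)$. Define $A_{\rm II}$ using $\neg\psi$. For each player $P$ we define an auxiliary game $\mathcal G_P$.

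**Types.** Let $R_\eta=V_{\delta+\omega+\omega\cdot\eta}$. For $z\in V_{\delta+\omega}$ and limit $\kappa\le\delta$, let
$$\mathrm{Th}_\kappa(\eta,z)=\{(\varphi,c):c\in V_\kappa,\ R_\eta\models\varphi[c,z,M|\delta,A_P]\}.$$
Say that $(\kappa,u)$ *describes* $(\eta,z)$ if $\kappa<\delta$, $u=\mathrm{Th}_\kappa(\eta,z)$, and for each limit $\gamma\in(\kappa,\delta)$ there is a total extender $E$ on the sequence of $M|\delta$ with
$$\mathrm{crit}(E)=\kappa,\quad \nu(E)>\gamma,\quad V_\gamma\subseteq\mathrm{Ult}(M,E),\quad j_E(u)\cap V_\gamma=\mathrm{Th}_\gamma(\eta,z).$$
Call such an $E$ a *$\gamma$-witness*. Since $\delta$ is Woodin, each $(\eta,z)$ has descriptions with $\kappa$ arbitrarily large below $\delta$. The structure $R_\eta$ correctly defines “$(\kappa,u)$ describes $(\xi,z)$” for $\xi<\eta$. Also, $\eta$ is definable in $R_{\eta+1}$, as the largest $\xi$ for which $R_\xi$ exists.

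By the pigeonhole principle there are ordinals with $\eta_L+1<\eta_H$ and
$$\mathrm{Th}_\delta(\eta_L,z)=\mathrm{Th}_\delta(\eta_H,z)\quad\text{for all }z\in V_{\delta+\omega}.$$
Fix the least such pair. Let $(\mu_0,w_0)$ be the least description of $(\eta_L+1,\emptyset)$.

An *attempt of depth* $d\ge1$ is a sequence
$$z=\langle(\dot y,p_1),D_1,(\dot y,p_2),\dots,D_{d-1},(\dot y,p_d)\rangle$$
such that $(\dot y,p_1)\in A_P$, each $D_m$ is dense in $\mathbb C$, and $p_m\ge p_{m+1}\in D_m$. It *agrees with* $y$ if $p_d\Vdash\dot y{\restriction}d=y{\restriction}d$. Let $z^-$ be $z$ without its last entry.

**The game $\mathcal G_P$.** Round $i\ge1$ proceeds as follows.

1. The player whose turn it is in $C_x$ plays $y(i-1)$.
2. Player $P$ passes, or asks a *question* $(l,\kappa_i,u_i)$. Here $l$ is $0$ or an earlier round with a question, and $\kappa_i$ exceeds $\mu_0$ and all earlier $\kappa_m$. There must be an ordinal $\eta$ and an attempt $z$ of depth at most $i$, agreeing with $y$, such that
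$$(\mu_l,w_l)\text{ describes }(\eta+1,z^-)\quad\text{and}\quad(\kappa_i,u_i)\text{ describes }(\eta,z).$$
3. If a question was asked, the opponent must give an *answer* $(\mu_i,w_i)\in V_{\kappa_i}$. The type $u_i$ must contain this statement about $z$: “there are $\xi$ and a dense $D\subseteq \mathbb C$ such that $R_{\xi+1}$ exists and $(\mu_i,w_i)$ describes $(\xi+1,z^\frown D)$.”

Player $P$ wins if the opponent is ever unable to answer. So the game is open for $P$.

**Claim.** In $M$, some player $P$ has a winning strategy in $\mathcal G_P$.

Suppose not. By open determinacy, the opponents have winning strategies in both games. Let $g:\omega\to V_\delta^M$ be generic, so that $M[g]=M[h]$ for a $\mathbb C$-generic $h$. Run both games simultaneously with the same $y$. The two strategies supply all digits and answers. In round $i$ of either game, ask $g(i)$ if it is a legal question, and otherwise pass. Both runs are infinite.

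Since $y\in M[h]$, there are $P$ and $(\dot y,p)\in A_P$ with $\dot y^h=y$ and $p\in h$. Consider the run of $\mathcal G_P$.

Suppose $(\mu_l,w_l)$ describes $(\eta+1,s)$. Assume that $s$ is empty, or is an attempt using $\dot y$ and conditions in $h$, followed by a dense set. This holds initially with $l=0$ and $\eta=\eta_L$. Using another condition in $h$, extend $s$ by one entry to an attempt $z$ that uses $\dot y$ and agrees with $y$.

At any sufficiently late position, $(l,\kappa,u)$ is a legal question for every description $(\kappa,u)$ of $(\eta,z)$ with $\kappa$ large enough. Positions depend on finite initial segments of $g$. So by genericity such a question is asked in some round $i$. Its answer describes $(\xi+1,z^\frown D)$ for some dense $D$ and some $\xi<\eta$.

Repeating this step gives an infinite descending sequence of ordinals. This proves the claim.

**The strategy.** Fix the first such $P$ and his least winning strategy $\sigma^*$. While playing $C_x$, we build an iteration tree with main models $K_i$ and side models $O_i$, starting from $K_0=O_0=M$. In each model we use that model's version of the notions above, including $\eta_L$ and $\eta_H$. We maintain two conditions.

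* After round $i$ we have a position in $K_i$'s version of $\mathcal G_P$ that follows the image of $\sigma^*$.
* For each round $l$ with a question, $O_l$ has an attempt $z_l$ agreeing with $y$ and a dense set $D_l$, such that $(\mu_l,w_l)$ describes $(\eta_L+1,z_l^\frown D_l)$ in $O_l$.

For $l=0$, read $z_0^\frown D_0$ as $\emptyset$.

In round $i$, the digit $y(i-1)$ comes from the opponent or from the image of $\sigma^*$. If that strategy then passes, let $K_i=K_{i-1}$. Otherwise it asks $(l,\kappa_i,u_i)$, which is legal in $K_{i-1}$ by virtue of some $\eta,z$. We take two ultrapowers.

First let $\gamma=\kappa_i+\omega$. In $K_{i-1}$ choose a $\gamma$-witness $E_i$ that $(\mu_l,w_l)$ describes $(\eta+1,z^-)$. Let $e:O_l\to O_i=\mathrm{Ult}(O_l,E_i)$. Then
$$\mathrm{Th}^{O_i}_\gamma(\eta_L+1,e(z_l^\frown D_l))=e(w_l)\cap V_\gamma=\mathrm{Th}^{K_{i-1}}_\gamma(\eta+1,z^-).$$
The right side says that $z^-$ extends by one entry to an attempt agreeing with $y$, which $(\kappa_i,u_i)$ describes at the preceding level. Hence $O_i$ has an attempt $z_i$ agreeing with $y$, with $z_i^-=e(z_l^\frown D_l)$, such that $(\kappa_i,u_i)$ describes $(\eta_L,z_i)$. It therefore also describes $(\eta_H,z_i)$.

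Next choose a dense set $D_i\in O_i$ by the rule given below. In $O_i$, choose a description $(\mu_i,w_i)$ of $(\eta_L+1,z_i^\frown D_i)$ with $\mu_i>\mathrm{lh}(E_i)$. Choose there a $(\mu_i+\omega)$-witness $F_i$ that $(\kappa_i,u_i)$ describes $(\eta_H,z_i)$. Let $f:K_{i-1}\to K_i=\mathrm{Ult}(K_{i-1},F_i)$. Then
$$f(u_i)\cap V_{\mu_i+\omega}=\mathrm{Th}^{O_i}_{\mu_i+\omega}(\eta_H,z_i).$$
Since $\eta_L+1<\eta_H$, this type contains the statement required by rule 3. So $(\mu_i,w_i)$ is a legal answer to the question shifted by $f$, and we play it. Earlier rounds lie in $V_{\kappa_i}$ and are fixed by $f$.

These ultrapowers make sense. Inductively, $O_i$ and $K_{i-1}$ have the same $V_{\kappa_i+\omega}$, while $O_l$ and all $K_m$ with $m\ge l$ have the same $V_{\mu_l+\omega}$. If $i'$ is the next round with a question, then
$$\mu_0<\kappa_i<\nu(E_i)\le\mathrm{lh}(E_i)<\mu_i<\nu(F_i)\le\mathrm{lh}(F_i)<f(\kappa_i)<\kappa_{i'}.$$
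So the tree is normal and does not drop. All its models are classes of $M$, and the maps between them fix $\delta$.

To choose $D_i$, fix a recursive enumeration $\langle(m_d,t_d):d\ge1\rangle$ of $\omega\times\omega$ with $m_d\le d$. If $z_i$ has depth $d$, then $O_i$ is the $d$th model after $M$ on its branch. If $\varrho(t_d)$ is a dense set belonging to the $m_d$th model on that branch, let $D_i$ be its image in $O_i$. Otherwise let $D_i=\mathbb C$.

Make all other choices least in the canonical wellorder of $M$. This defines $\sigma_\varrho$ continuously and uniformly.

**The strategy wins.** Consider a full play $y\in V$. The tree of positions consistent with $\sigma^*$ has a rank function in $M$. The ranks of our positions give an infinite descending sequence in the direct limit of the $K_i$. Hence infinitely many questions were asked, and the main branch is illfounded.

The branch $b$ given by (F5) therefore consists of side models. Along $b$, the images of the $z_i$ cohere into an infinite attempt. By the choice of the $D_i$, its conditions meet every dense subset of $j_b(\mathbb C)$ in $M_b$. They generate an $M_b$-generic filter $h$ with $\dot y^h=y$, and $(\dot y,p_1)\in j_b(A_P)$ with $p_1\in h$. By (F5), $P$ wins the play $y$. ∎

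## 4. Games on countable sets of reals

Assume $\mathsf H_n$ in this section. For $a\in\mathcal I$, let $\delta$ be the least Woodin cardinal of $M_n(a)$, and put
$$\mathbb P_a=\mathrm{Col}(\omega,a)\times\mathrm{Col}\big(\omega,(\delta^+)^{M_n(a)}\big).$$
If $(g,h)$ is generic, then $h$ canonically gives an enumeration of $\mathcal P(\mathbb C)^{M_n(x_g)}$. So (F3) and Proposition 3.1 give the following.

> **(†)** For $C\subseteq\mathbb R^2$ in $\Lambda_n$, there are $k$ and $\mathbb P_a$-names $\dot P,\dot\sigma$, uniformly definable over $\mathcal Q_k(a)$, such that for every generic $(g,h)$, the strategy $\dot\sigma^{g,h}$ wins $C_{x_g}$ in $V$ for player $\dot P^{g,h}$.

Genericity over $\mathcal Q_k(a)$ and over $M_n(a)$ coincide here. Generics exist through every condition, since $\mathcal Q_k(a)$ is countable.

**Definition.** Let $B\subseteq\mathbb R\times\mathbb R^\omega$ be in $\Lambda_n$. Call $k$ *adequate for $B$* if one formula does the following for all $a\in\mathcal I$ and $r\in a$. Over $\mathcal Q_k(a)$ it defines from $r$ a player $P$, a poset $\mathbb P\in\mathcal Q_k(a)$ and a name $\dot\tau\in\mathcal Q_k(a)$. For every $\mathcal Q_k(a)$-generic $H\subseteq\mathbb P$, the strategy $\dot\tau^H$ wins $G_a(B_r)$ for $P$ in $V$.

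Adequacy passes to larger $k$. By (F1) it is a statement about $\mathrm{HC}$, so it is absolute between models with the same reals.

**Lemma 4.1.** *Every such $B$ has an adequate $k$.*

*Proof.* Apply (†) to
$$C=\{(x,y):((x)_0,\langle (x)_{y(i)}:i<\omega\rangle)\in B\}.$$
Let $\mathbb P$ be $\mathbb P_a$ below the condition $g(0)=r$. For each generic, $C_{x_g}$ is the game $G_a(B_r)$ with moves replaced by their indices in $g$. Thus $\dot P^{g,h}$ is the winner of $G_a(B_r)$, and its value is forced by every condition. Obtain $\dot\tau$ from $\dot\sigma$ by translating each of the opponent's moves to its least index. ∎

The next lemma combines an integer game with a Banach–Mazur game, as in Kechris's game formula [Ke].

**Lemma 4.2.** *For every formula $\varphi$ there is $B\in\Lambda_n$ with the following property, for all $a\in\mathcal I$ and $r\in a$. Player I wins $G_a(B_r)$ if $(\varphi,r)\in T(a)$, and II wins it otherwise.*

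*Proof.* By (F3) and (F4), there is $C\in\Lambda_n$ such that for all $a\in\mathcal I$ and all $M_n(a)$-generic $g:\omega\to a$,
$$(\varphi,g(0))\in T(a)\iff\text{I wins }C_{x_g}.$$
Recursively identify each real $v$ with a pair $(t(v),m(v))$, where $t(v)$ is a nonempty finite sequence of reals and $m(v)\in\omega$. Put $(r,\vec v)\in B$ if and only if
$$(x_g,\langle m(v_i):i<\omega\rangle)\in C,\qquad\text{where } g=\langle r\rangle^\frown t(v_0)^\frown t(v_1)^\frown\cdots.$$

Let $P$ be the player claimed to win, and take $\dot\sigma$ from (†). Player $P$ maintains a condition $(p,q)\in\mathbb P_a$, where $p$ is the part of $g$ played so far.

At his turn he extends it to $(p^\frown t,q')$, with $t$ nonempty. He chooses the extension to meet the next of the countably many dense sets in $M_n(a)$, and to decide the response $m$ of $\dot\sigma$ to the integers played so far. He then plays $(t,m)$.

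The resulting $(g,h)$ is generic, $g(0)=r$, and the integers follow $\dot\sigma^{g,h}$. So $P$ wins. ∎

## 5. From countable sets to all reals

Let $\mathcal Q=(Q,\gamma_1,\dots,\gamma_k)$, where $Q$ is an $\mathbb R$-premouse. Call a countable $X\prec\mathcal Q$ *correct* if $X\cap\mathbb R\in\mathcal I$ and the transitive collapse of $X$ is $\mathcal Q_k(X\cap\mathbb R)$. Call $\mathcal Q$ a *$k$-model* if $\mathsf H_n$ holds and club many countable subsets of $Q$ are correct.

**Lemma 5.1.**

1. *If $M_n^\sharp(\mathbb R)$ exists, it is unique, and $\mathcal Q_k(\mathbb R)$ is a $k$-model for every $k$.*
2. *Assume $\mathsf H_n$. Suppose there is $T\subseteq\omega\times\mathbb R$ such that $T\cap(\omega\times a)=T(a)$ for club many $a$. Then $M_n^\sharp(\mathbb R)$ exists.*

*Proof.* Let $\theta$ be large and regular. Consider countable $Z\prec H_\theta$ containing the relevant objects, and let $a=Z\cap\mathbb R$.

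(1) By (F1), the collapse of $Z$ sends any candidate for $M_n^\sharp(\mathbb R)$ to $M_n^\sharp(a)$. This gives uniqueness. The structure $\mathcal Q_k$ is obtained by finitely many ultrapowers, so the collapse sends $\mathcal Q_k(\mathbb R)$ to $\mathcal Q_k(a)$.

(2) The collapse sends $T$ to $T(a)$. By elementarity, the construction in (F2), applied to $T$, gives an $\mathbb R$-premouse $M$ that collapses to $M_n^\sharp(a)$ for every such $Z$. So $M$ has the required first-order properties. Each countable elementary substructure of $M$ is contained in some such $Z$. It therefore embeds elementarily into an $\omega_1$-iterable premouse, and its collapse is $\omega_1$-iterable. ∎

The next lemma does not assume that $M_n^\sharp(\mathbb R)$ exists.

**Lemma 5.2.** *Suppose $k$ is adequate for $B$ and $\mathcal Q$ is a $k$-model. For $r\in\mathbb R$, let $P,\mathbb P,\dot\tau$ be defined over $\mathcal Q$ from $r$ by the formula witnessing adequacy. Then $P$ has a winning strategy in $G_{\mathbb R}(B_r)$.*

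*Proof.* Fix a club $\mathcal C$ of correct sets. By elementarity, $\mathcal Q$ satisfies that $\dot\tau$ is forced to be a strategy for $P$ with moves in the ground-model reals.

Player $P$ builds a descending sequence of conditions in $\mathbb P$ and an increasing sequence $X_0\subseteq X_1\subseteq\cdots$ in $\mathcal C$. At his $i$th turn he does two things.

* **(a)** He extends his condition to decide the value of $\dot\tau$ at the current position, and plays that value.
* **(b)** He chooses $X_i\in\mathcal C$ including the earlier $X_m$ and containing $r$ and all moves and conditions so far. He lists the dense subsets of $\mathbb P$ that belong to $X_i$. Then he extends his condition into the next dense set in a fixed dovetailing of all the lists.

After a full play, $X=\bigcup_iX_i$ belongs to $\mathcal C$. It contains all moves and conditions, and the conditions meet every dense set in $X$.

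Let $a=X\cap\mathbb R$. The collapse of $X$ is $\mathcal Q_k(a)$, and the collapsing map fixes reals. The collapsed conditions generate a $\mathcal Q_k(a)$-generic filter $H$. By (a), the play follows the interpretation by $H$ of the collapsed name. By adequacy, $P$ has won. ∎

For long games we use an idea of Blass [Bl]. Regard a real $u$ as a strategy for I in an integer game, and let $u*v$ be the play in which II responds with the digits of $v$. Define
$$(r,\langle u_0,v_0,u_1,v_1,\dots\rangle)\in B^*\iff(r,\langle u_i*v_i:i<\omega\rangle)\in B.$$
If $B\in\Lambda_n$, then $B^*\in\Lambda_n$.

**Lemma 5.3.** *If $k$ is adequate for $B^*$ and some $k$-model satisfies AD, then $G^{\rm long}(B_r)$ is determined for every $r$.*

*Proof.* Apply Lemma 5.2 to $B^*$ and this model $\mathcal Q$, obtaining $P,\mathbb P,\dot\tau$. If $P=\mathrm I$, then I wins the long game by using the strategy $u_i$ in its $i$th block of $\omega$ moves.

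Suppose $P=\mathrm{II}$. At the start of each block, II has a position $s$ of $G_{\mathbb R}(B^*_r)$ and a condition $p$. Consider
$$W=\{u*v:\ \exists q\le p\ \ q\Vdash\dot\tau(s^\frown u)=v\}.$$
This set belongs to $Q$. It is determined, since $Q$ satisfies AD and contains all reals. Every strategy $u$ for I has a play in $W$. Hence II has a strategy forcing the block into $W$, and she uses it.

After the block she chooses witnesses $u,v,q$. She replaces $s$ by $s^\frown\langle u,v\rangle$ and $p$ by $q$, and performs step (b) of Lemma 5.2. The argument of that lemma shows that she wins the simulated play of $B_r^*$. So she wins the long game. ∎

## 6. Proofs of Theorems B, A and D(1)

We use one simple observation. A winning strategy in $G_{\mathbb R}(A)$ restricts to a winning strategy in $G_a(A)$ whenever $a$ is closed under it, and hence for club many $a$.

**Proof of Theorem B.** If $M_n^\sharp(\mathbb R)$ exists, then Lemmas 4.1, 5.1(1) and 5.2 give $\mathrm{Det}_{\mathbb R}(\mathbf\Lambda_n)$.

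Conversely, assume $\mathrm{Det}_{\mathbb R}(\mathbf\Lambda_n)$. Then $\mathsf H_n$ holds by (F1). For each $\varphi$ take $B^\varphi$ from Lemma 4.2, and let
$$T=\{(\varphi,r):\text{I wins }G_{\mathbb R}(B^\varphi_r)\}.$$
By determinacy and the observation, for each $(\varphi,r)$ there is a club of $a$ on which
$$(\varphi,r)\in T\iff(\varphi,r)\in T(a).$$
On the diagonal intersection of these clubs, $T\cap(\omega\times a)=T(a)$. Apply Lemma 5.1(2). ∎

**Proof of Theorem A.** Part (1) follows from Theorem B and Theorem 1.1.

For (2), let $B\in\Lambda_n$, with $k$ adequate. By Lemma 5.2, the winner of $G_{\mathbb R}(B_r)$ is definable from $r$ over $\mathcal Q_k(\mathbb R)$. So $\Game^{\mathbb R}B$ is definable over $M_n(\mathbb R)$ from $c_1,\dots,c_k$.

Conversely, fix $\varphi$ and $r$. By Lemma 5.1(1), $T(\mathbb R)$ and $T(a)$ agree about $(\varphi,r)$ for club many $a$. By Lemma 4.2, determinacy and the observation,
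$$(\varphi,r)\in T(\mathbb R)\iff r\in\Game^{\mathbb R}B^\varphi.$$

For the boldface statement, (F2) shows that the sets of reals in $M_n(\mathbb R)$ are exactly the sets
$$\{r:(\varphi,r\oplus s)\in T(\mathbb R)\},\qquad \varphi\text{ a formula},\ s\in\mathbb R.\tag{1}$$
These are the sections of the lightface sets just characterized. ∎

**Proof of Theorem D(1).** If $M_n^\sharp(\mathbb R)$ exists and $M_n(\mathbb R)\models\mathrm{AD}$, apply Lemmas 4.1, 5.1(1) and 5.3.

Conversely, assume $\mathrm{Det}_{\omega^2}(\mathbf\Lambda_n)$. A game on reals can be played as a long game in which only one player's digits count in each block. So $M_n^\sharp(\mathbb R)$ exists by Theorem B.

Let $A\in M_n(\mathbb R)$ be a set of reals. By Theorem A, $A=\Game^{\mathbb R}B$ for some $B\in\mathbf\Lambda_n$. Consider the long game whose first block produces $r$ and whose remaining blocks simulate $G_{\mathbb R}(B_r)$. A winning strategy for I must produce $r\in A$, and one for II must produce $r\notin A$. So $A$ is determined. The winning strategy is a real, and thus belongs to $M_n(\mathbb R)$. ∎

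## 7. Determinacy without the sharp

Assume $M_n^\sharp(\mathbb R)$ exists, and let $N=M_n(\mathbb R)$. In $N$, every set is a surjective image of some $\mathbb R\times\gamma$. As $N$ contains all reals, it satisfies DC, by the same argument as for $L(\mathbb R)$.

Fix $j$, and choose $B\in\Lambda_{n,j}$ whose sections $B_r$ are all the $\mathbf\Lambda_{n,j}$ subsets of $\mathbb R^\omega$. Fix $k$ adequate for both $B$ and $B^*$. Let $\mathcal Q=\mathcal Q_k(\mathbb R)$, with universe $Q$. Then $\mathcal Q\in N$.

By (F1), $N$ computes $a\mapsto\mathcal Q_k(a)$ correctly on $\mathcal I$. Inside $N$, let $S$ be the set of countable correct $X\prec\mathcal Q$.

We shall shoot a club through $S$, in the manner of [BHK]. Cheng and Schindler [CS] use club shooting in a related way to separate Harrington's principle from $0^\sharp$ in third-order arithmetic. The first step uses the familiar absoluteness of the existence of embeddings of countable structures.

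**Lemma 7.1.** *Let $\eta$ be a sufficiently large limit ordinal, and let $b\in V_\eta^N$. In $N$ there is a countable $Y\prec V_\eta^N$ such that $b,\mathcal Q\in Y$ and $Y\cap Q\in S$.*

*Proof.* By Lemma 5.1(1), in $V$ there is a countable $Y_0\prec V_\eta^N$ containing $b,\mathcal Q$ with $Y_0\cap Q$ correct. Let $\bar Y$ be its transitive collapse, and let $\bar b,\bar{\mathcal Q}$ be the collapsed parameters. Then $\bar{\mathcal Q}=\mathcal Q_k(a)$, where $a=Y_0\cap\mathbb R$. Since $N$ contains all reals, $\bar Y$ belongs to $N$ and is countable there.

In $N$, enumerate $\bar Y$ and form the tree of finite approximations to an elementary embedding
$$\pi:(\bar Y,\in,\bar b,\bar{\mathcal Q})\to(V_\eta^N,\in,b,\mathcal Q).$$
This tree has an infinite branch in $V$, so it has no rank function in $N$. By DC, it has an infinite branch in $N$.

Let $Y$ be the range of the resulting $\pi$. Since $\pi$ fixes reals, $Y\cap\mathbb R=a$. The set $Y\cap Q$ is elementary in $\mathcal Q$ and collapses to $\mathcal Q_k(a)$. So $Y\cap Q\in S$. ∎

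In particular, in $N$ every countable subset of $Q$ is contained in a member of $S$.

Define a forcing $\mathbb S\in N$. A condition is a pair $(f,c)$ such that, for some $\alpha<\omega_1$:

* $f:\alpha\to Q$;
* $c$ is a closed subset of $\alpha+1$ containing $\alpha$;
* $f[\beta]\in S$ for every $\beta\in c$.

The order is end-extension in both coordinates. If $\mathrm{ran}(f)\subseteq X\in S$ and $\alpha+\omega\le\alpha'<\omega_1$, then $(f,c)$ has an extension with domain $\alpha'$ and range $X$: extend $f$ onto $X$, and add $\alpha'$ to $c$.

**Lemma 7.2.** *In $N$, the forcing $\mathbb S$ adds no $\omega$-sequences of ground-model elements. Moreover, all conditions force the same statements about ground-model parameters.*

*Proof.* Let $p$ be a condition, and let $\langle D_i:i<\omega\rangle$ be a sequence of dense open sets. Take $Y$ from Lemma 7.1 containing $\mathbb S$, $p$ and this sequence. Enumerate $Y\cap Q$ as $\{q_i:i<\omega\}$.

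Choose a strictly descending sequence of conditions $(f_i,e_i)\in Y\cap D_i$ below $p$, with $q_i\in\mathrm{ran}(f_i)$. Each $\mathrm{ran}(f_i)$ is a countable member of $Y$, and hence a subset of $Y$. So $f=\bigcup_if_i$ has range exactly $Y\cap Q\in S$. Therefore
$$\Big(f,\ \bigcup_ie_i\cup\{\mathrm{dom}(f)\}\Big)$$
is a condition below $p$ that lies in every $D_i$. This proves the first assertion.

Any two conditions have extensions with the same domain and the same range. The cones below these extensions are isomorphic, by exchanging their initial parts. So two conditions cannot force opposite statements about ground-model parameters. ∎

**Proof of Theorem C.** Let $G$ be $\mathbb S$-generic over $N$. As usual, assertions about $N[G]$ abbreviate forcing statements in $N$.

*The extension satisfies ZFC and CH.* By Lemma 7.2, it has the same reals and the same $\omega_1$ as $N$. The generic gives a surjection $F:\omega_1\to Q$, and $\mathbb R\subseteq Q$. So $\mathbb R$ is wellorderable and has size $\aleph_1$. It follows that every set of $N$, and hence every set of $N[G]$, is wellorderable.

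*The extension satisfies $\mathrm{Det}_{\mathbb R}(\mathbf\Lambda_{n,j})$.* The generic also gives a club $E\subseteq\omega_1$ with $F[\beta]\in S$ for all $\beta\in E$. These sets form a club of countable subsets of $Q$. By (F1), $\mathsf H_n$ holds in $N[G]$ and the members of $S$ are still correct. So $\mathcal Q$ is a $k$-model in $N[G]$. Also, $k$ is still adequate for $B$. Apply Lemma 5.2 in $N[G]$.

*The sharp does not exist in the extension.* Suppose $M'$ is $M_n^\sharp(\mathbb R)$ in the sense of $N[G]$. By uniqueness, its theory with real parameters is a definable subset of $\omega\times\mathbb R$ in $N[G]$. By Lemma 7.2 this theory belongs to $N$. Since $M'$ is pointwise definable from reals, $M'\in N$.

Let $X\prec M'$ be countable in $V$. Then $X$ is the definable closure in $M'$ of $a=X\cap\mathbb R$. So $X$ belongs to $N$ and is countable there. Its collapse is $M_n^\sharp(a)$ in $N[G]$, and hence also in $V$, by (F1). Thus $M'$ is the true $M_n^\sharp(\mathbb R)$.

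By (F2), $T(\mathbb R)\in N$. But then (1) gives, inside $N$, a surjection from $\omega\times\mathbb R$ onto $\mathcal P(\mathbb R)^N$. This contradicts Cantor's theorem.

*There is a transitive set model.* The structure $N|c_1\prec N$ is a set model of ZF satisfying that a forcing with these properties exists. Collapse a countable elementary submodel of it and take a generic extension. ∎

**Proof of Theorem D(2).** If $N\models\mathrm{AD}$, then $\mathcal Q\models\mathrm{AD}$. Since $k$ is adequate for $B^*$, Lemma 5.3 gives $\mathrm{Det}_{\omega^2}(\mathbf\Lambda_{n,j})$ in $N[G]$. By Theorem D(1), $\mathrm{Det}_{\omega^2}(\mathbf\Lambda_n)$ fails there.

In $N[G]$, all integer games in $\mathbf\Lambda_n$ are determined, by Proposition 3.1. Let $A\subseteq\mathbb R^{\omega+n}$ be ${<}\omega^2\text{-}\mathbf\Pi^1_1$. By backward induction on the last $n$ blocks, a position of length $\omega^2$ is winning for I if it lies in $\Game^nA$, and for II otherwise.

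Hence the game of length $\omega^2+\omega\cdot n$ with payoff $A$ is determined if and only if $G^{\rm long}(\Game^nA)$ is. Both remaining assertions follow. ∎
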